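\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bH{\mathbb{H}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\barM{\overline{\cM}}
\def\barQ{\overline{\bQ}}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\AJ}{AJ}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{The Griffiths group of $\overline{\mathcal M}_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Griffiths group of the moduli space of stable curves of genus $g$ has infinite rank for all $g\ge17$. More generally, this holds for $\barM_{g,n}$ whenever $g\ge1$ and $2g+3n\ge34$, a range which is sharp in genus 1 and 2. The cycles are built from elliptic curves with complex multiplication, and are detected by restriction to a boundary stratum. In large genus, they remain independent on the moduli space of curves of compact type.
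\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a smooth variety or Deligne-Mumford stack over $\bC$. The \emph{Griffiths group}
\begin{equation*}
\Griff^c(X)=A^c(X)_{\hom}/A^c(X)_{\mathrm{alg}}
\end{equation*}
is the space of homologically trivial cycles of codimension $c$, with rational coefficients, modulo algebraic equivalence. The first examples in which it is non-zero or infinite-dimensional, due to Griffiths and Clemens, are very general members of families of threefolds. For varieties over $\barQ$, we have the following result of Schoen:

\begin{thm}[\cite{schoen}]\label{schoen_thm}
Complex multiplication cycles span an infinite-dimensional subspace of the Griffiths group of an elliptic modular threefold.
\end{thm}

Besser \cite{besser}, Bertolini-Darmon-Lilienfeldt-Prasanna \cite{bdlp}, and Lilienfeldt \cite{lilienfeldt} extended this to Kuga-Sato varieties of higher dimension and to related families.

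In this paper, we study the moduli spaces of stable curves $\barM_{g,n}$. They are rigid and defined over $\bQ$, so the methods of Griffiths and Clemens do not apply. For small $g$ and $n$, the cycle class map is an isomorphism \cite{cl}, and the Griffiths groups vanish. Once odd cohomology appears, the Chow groups over $\bC$ are known to be enormous. The cycles produced by that argument move in continuous families, however, and give no information modulo algebraic equivalence. We refer to Payne's survey \cite{payne} for what is known and expected of the kernel of the cycle class map; in particular, it is expected that the kernel can be infinite-dimensional already in codimension 6.

We prove:

\begin{thm}\label{main_thm}
Suppose that $g\ge1$ and $2g+3n\ge34$. Then, $\Griff^{*}(\barM_{g,n})$ contains infinitely many linearly independent classes of cycles defined over $\barQ$. In particular, $\Griff^{*}(\barM_g)$ is infinite-dimensional for all $g\ge17$.
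\end{thm}

The theorem covers all but finitely many pairs $(g,n)$ with $g\ge1$. Its hypothesis reads $n\ge11$ in genus 1 and $n\ge10$ in genus 2. These bounds cannot be lowered, as the cycle class map is an isomorphism for all smaller $n$, see \cite{cl}. In large genus, we can also prescribe the codimension:

\begin{thm}\label{codim_thm}
\leavevmode
\begin{itemize}
\item[(a)] If $g\ge67$ and $17\le c\le 3g-19$, then $\Griff^c(\barM_g)$ is infinite-dimensional.
\item[(b)] If $g\ge78$ and $17\le c\le 2g-18$, then $\Griff^c(\cM_g^{\mathrm{ct}})$ is infinite-dimensional, where $\cM_g^{\mathrm{ct}}$ is the moduli space of curves of compact type.
\end{itemize}
\end{thm}

The proof has two steps. The first takes place in genus 1.

\begin{thm}\label{genus1_thm}
The sign-isotypic part of $\Griff^6(\barM_{1,11})$, for the action of $S_{11}$, contains infinitely many linearly independent classes of cycles defined over $\barQ$.
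\end{thm}

Here we follow the strategy of \cite{schoen}, as developed in \cite{bdlp,lilienfeldt}: a Heegner cycle close to the cusp has a very small Abel-Jacobi invariant, and this is incompatible with a uniform bound on torsion. Infinite rank for a Kuga-Sato variety with auxiliary level structure does not by itself imply Theorem \ref{genus1_thm}, because $\barM_{1,11}$ sees only the cusp form $\Delta$. We therefore carry out the argument for this single form.

In the second step, we push these cycles forward from a boundary stratum of $\barM_{g,n}$ containing $\barM_{1,11}$ as a factor, and recover them by intersecting with the same stratum. Strata of this kind were used by Pikaart \cite{pikaart} to find odd cohomology on $\barM_g$ for large $g$; see also \cite{gp,clp} for later developments of this idea in cohomology. We need the computation in Chow groups. The small genus in Theorem \ref{main_thm} comes from joining pairs of marked points by curves of genus 2 carrying an antisymmetric class.

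Our cycles on $\barM_g$ are supported on the boundary, so the method falls short of answering the following:

\begin{question}
Is $\Griff^{*}(\cM_g)$ non-zero for some $g$?
\end{question}

We also do not know whether the range in Theorem \ref{main_thm} is sharp for $g\ge3$.

The paper is organized as follows. In \S\ref{prelim}, we state the results that we use from the literature. In \S\ref{aux}, we prove some lemmas on antisymmetric cycles, periods, and Galois invariants. Theorem \ref{genus1_thm} is proved in \S\ref{genus1}, Theorem \ref{main_thm} in \S\ref{higher}, and Theorem \ref{codim_thm} in \S\ref{variants}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}

We fix an embedding $\barQ\subset\bC$. Chow groups with rational coefficients are denoted $A^{*}$. Integral cycles appear only on the smooth projective variety $W$ of \S\ref{kuga_sato}. A cycle defined over $\barQ$ is algebraically trivial over $\barQ$ if and only if it is so over $\bC$, and we do not distinguish between the two notions.

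We write $K=\bQ(i)$, and $K^{\mathrm{ab}}$ for its maximal abelian extension. Finally, we put
\begin{equation*}
e=\frac{1}{11!}\sum_{\pi\in S_{11}}\sgn(\pi)\,\pi,
\end{equation*}
and call a class $z\in A^{*}(\barM_{1,11})$ \emph{antisymmetric} if $ez=z$.

\subsection{Intersection numbers}\label{int_numbers}

For $h\ge1$, we have
\begin{equation}\label{tail_integrals}
\int_{\barM_{h,1}}\psi_1^{3h-2}=\frac{1}{24^hh!},\qquad\int_{\barM_{h,1}}\psi_1^{2h-2}\lambda_h\neq0,
\end{equation}
see \cite{fp}. On $\barM_{2,2}$, the integrals of $\psi_1\psi_2^4$ and $\psi_1^2\psi_2^3$ are $\frac{1}{384}$ and $\frac{29}{5760}$, respectively. Hence
\begin{equation}\label{bridge_integral}
\int_{\barM_{2,2}}(\psi_1-\psi_2)(\psi_1^2-\psi_2^2)\psi_1\psi_2=2\left(\frac{1}{384}-\frac{29}{5760}\right)=-\frac{7}{1440}.
\end{equation}

\subsection{Intersections of boundary strata}\label{strata}

For a stable graph $A$, let $\barM_A$ be the product of the moduli spaces attached to its vertices, and let $\xi_A:\barM_A\to\barM_{g,n}$ be the gluing map. An \emph{$A$-structure} on a stable graph $G$ identifies $A$ with a contraction of $G$, and induces a map $\barM_G\to\barM_A$. A pair of $A$-structures $f_1,f_2$ on $G$ is \emph{generic} if no edge of $G$ is contracted by both. By \cite[Appendix A]{gp}, we have, for $\alpha\in A^{*}(\barM_A)$,
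\begin{equation}\label{gp_formula}
\xi_A^{*}\xi_{A*}\alpha=\sum_{(G,f_1,f_2)}f_{2*}\left(f_1^{*}\alpha\cdot\prod(-\psi-\psi')\right).
\end{equation}
The sum is over isomorphism classes of generic triples. The product is over the edges contracted by neither structure, and $\psi,\psi'$ are the cotangent classes at the two halves of an edge.

\subsection{The cusp form of weight 12}\label{delta_prelim}

Let $\Delta(z)=e^{2\pi iz}+\cdots$ be the normalized cusp form of weight 12 for $\SL_2(\bZ)$. We use three facts.

\begin{enumerate}
\item The space $H^{11}(\barM_{1,11},\bQ)$ has dimension 2, and $S_{11}$ acts on it by the sign character. Its complexification is spanned by a holomorphic form $\omega_0$ and its conjugate. The pullback of $\omega_0$ to $\bH\times\bC^{10}$ is $\Delta(z)\,dz\wedge dw_1\wedge\cdots\wedge dw_{10}$. The $\ell$-adic realization is Deligne's representation $\rho_\ell$ attached to $\Delta$, up to duality. See \cite{cf} or \cite[\S 2]{payne}.
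\item The image of $\rho_\ell$ contains an open subgroup of $\SL_2(\bZ_\ell)$ for every $\ell$, and contains $\SL_2(\bZ_\ell)$ for all but finitely many $\ell$. This is due to Serre and Swinnerton-Dyer \cite{serre,sd}.
\item Let $\Lambda_0\subset\bC$ be the group generated by the integrals $\int_\alpha^\beta\Delta(z)P(z)\,dz$, where $\alpha,\beta$ are cusps and $P\in\bZ[z]$ has degree at most 10. Then, $\Lambda_0$ is discrete. Indeed, by Manin \cite{manin}, it is generated by the periods $\int_0^{i\infty}\Delta(z)z^k\,dz$ for $0\le k\le10$. Those with $k$ odd are rational multiples of a single real number, and those with $k$ even are rational multiples of a single imaginary number.
\end{enumerate}

\subsection{Torsion cycles}\label{bloch_prelim}

Let $X$ be a smooth projective variety over a number field $F$. The group of algebraically trivial integral cycle classes on $X_{\barQ}$ is divisible. Bloch \cite{bloch} defined a $\Gal(\barQ/F)$-equivariant homomorphism from the torsion subgroup of the integral Chow group of codimension $c$ cycles on $X_{\barQ}$ to $H^{2c-1}(X_{\barQ},\bQ/\bZ(c))$. On homologically trivial torsion cycles, it agrees up to sign with the complex Abel-Jacobi map \cite[Proposition 3.7]{bloch}.

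\section{Auxiliary computations}\label{aux}

\subsection{Antisymmetric cycles}

\begin{lem}\label{sign_lemma}
\leavevmode
\begin{itemize}
\item[(a)] If $z\in A^6(\barM_{1,11})$ is supported on the boundary, then $ez=0$.
\item[(b)] If $z\in A^6(\barM_{1,11})$ is antisymmetric, then its pullback under any gluing map of a graph with at least one edge is zero.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to consider the gluing maps onto the boundary divisors. Their sources are $\barM_{0,13}$ and $\barM_{1,S^c\cup\{\bullet\}}\times\barM_{0,S\cup\{\circ\}}$, where $S\subset\{1,\ldots,11\}$ and $|S|\ge2$. We claim that, in codimension at most 6, the Chow groups of these spaces are spanned by classes each of which is fixed by a transposition, lying in $S_{11}$ in the first case and in the symmetric group of $S$ in the second. The claim gives (a), because $e$ kills any class fixed by a transposition. It also shows that the sign character does not occur in these Chow groups, which gives (b).

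By Keel \cite{keel}, $A^{*}(\barM_{0,m})$ is spanned by strata, and $A^{*}(Y\times\barM_{0,m})=A^{*}(Y)\otimes A^{*}(\barM_{0,m})$ for any $Y$. The dual tree of a stratum of codimension at most 6 in $\barM_{0,13}$ has at most 7 vertices, so two of the 11 numbered legs lie on the same vertex. The dual tree of any stratum of $\barM_{0,S\cup\{\circ\}}$ has a vertex carrying two legs from $S$: take the unique vertex, or else an extremal vertex not carrying $\circ$. In both cases, the transposition of these two legs fixes the stratum.
\end{proof}

\subsection{A Kuga-Sato variety}\label{kuga_sato}

Let $F=\bQ(\zeta_3)$. Let $Y$ be the modular curve over $F$ with $Y(\bC)=\Gamma(3)\backslash\bH$, and let $\cE\to Y$ be the universal elliptic curve. Choose a smooth projective variety $W$ over $F$ containing the 10-fold fiber power $\cE^{10}$ as a dense open subset.

Marking the origin as an eleventh point defines a generically finite rational map $W\dashrightarrow\barM_{1,11}$. Let $\Gamma_0$ be the closure of its graph, viewed as a correspondence. The pullback of $\omega_0$ is a holomorphic 11-form $\omega$ on $W$. Define
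\begin{equation*}
\Lambda_W=\left\{\int_\beta\omega\ :\ \beta\in H_{11}(W,\bZ)\right\}\subset\bC.
\end{equation*}
Integration of $\omega_0$ is an isomorphism $H_{11}(\barM_{1,11},\bR)\to\bC$, and $\Gamma_0$ is surjective on rational homology. Therefore, $\Lambda_W$ is a lattice, which is identified with the image of $H_{11}(W,\bZ)$ in $H_{11}(\barM_{1,11},\bQ)$. This gives an action of $\Gal(\barQ/F)$ on
\begin{equation*}
(\bC/\Lambda_W)_{\mathrm{tors}}=\Lambda_W\otimes\bQ/\bZ.
\end{equation*}
We only use the action of $\Gal(\barQ/K^{\mathrm{ab}})$. Note that $F\subset K^{\mathrm{ab}}$, and that Tate twists are trivial over $K^{\mathrm{ab}}$.

\begin{lem}\label{invariants}
The subgroup of $\Lambda_W\otimes\bQ/\bZ$ fixed by $\Gal(\barQ/K^{\mathrm{ab}})$ is finite.
\end{lem}

\begin{proof}
The group $\Gal(\barQ/K^{\mathrm{ab}})$ contains the closed second derived subgroup of $\Gal(\barQ/\bQ)$. The closed derived subgroup of an open subgroup of $\SL_2(\bZ_\ell)$ is open, and $\SL_2(\bZ_\ell)$ is topologically perfect for $\ell\ge5$. By \S\ref{delta_prelim}(2), the image of $\Gal(\barQ/K^{\mathrm{ab}})$ under $\rho_\ell$ thus contains an open subgroup of $\SL_2(\bZ_\ell)$ for all $\ell$, and all of $\SL_2(\bZ_\ell)$ for almost all $\ell$. The $\ell$-primary invariants are then finite for all $\ell$, and zero for almost all $\ell$.
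\end{proof}

Let $y$ be a homologically trivial integral cycle of codimension 6 on $W$. It is the boundary of an 11-chain $\beta$, and we put
\begin{equation*}
\AJ(y)=\int_\beta\omega\in\bC/\Lambda_W.
\end{equation*}
This is the value of the Abel-Jacobi invariant of $y$ on $\omega$. It vanishes when $y$ is algebraically trivial: a family of cycles over a curve $T$ carries $\omega$ to a class of Hodge type $(6,-5)$ in $H^1(T)$, which must be zero.

\begin{prop}\label{bounded_torsion}
There is an integer $M\ge1$ with the following property. Let $y$ be a homologically trivial integral cycle of codimension $6$ on $W$, defined over $K^{\mathrm{ab}}$, whose class in $\Griff^6(W)$ is zero. Then, $M\cdot\AJ(y)=0$.
\end{prop}

\begin{proof}
A positive multiple of $y$ is algebraically trivial. By divisibility, we may write $y=t+a$ in the integral Chow group of $W_{\barQ}$, where $t$ is torsion and $a$ is algebraically trivial. Then, $t$ is homologically trivial, and $\AJ(y)=\AJ(t)$ is torsion.

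For $\sigma\in\Gal(\barQ/K^{\mathrm{ab}})$, the class $\sigma t-t=a-\sigma a$ is algebraically trivial. By \S\ref{bloch_prelim}, we get
\begin{equation*}
\sigma\AJ(t)=\AJ(\sigma t)=\AJ(t).
\end{equation*}
We may therefore take $M$ to be the order of the group in Lemma \ref{invariants}.
\end{proof}

Finally, we define a self-correspondence of $W$. Let $\Theta$ be an integral cycle on $W\times W$, defined over $F$, representing a positive multiple of $\Gamma_0^{t}\circ e\circ\Gamma_0$. The action of $\Gamma_0$ on holomorphic top forms is the trace, and $e\omega_0=\omega_0$. Hence $\Theta^{*}\omega=d\omega$ for a positive rational number $d$. As $d\Lambda_W\subset\Lambda_W$, the number $d$ is an integer, and
\begin{equation}\label{theta_aj}
\AJ(\Theta_{*}y)=d\cdot\AJ(y).
\end{equation}

\subsection{Eichler integrals}\label{eichler}

For $z\in\bH$, let $E_z=\bC/(\bZ+\bZ z)$. We identify $H_1(E_z,\bZ)$ with $L=\bZ e_1\oplus\bZ e_2$, where $e_1,e_2$ correspond to $1,z$. For $w\in L^{\otimes m}\subset H_m(E_z^m,\bZ)$, let $P_w(z)$ be the integral of $dw_1\wedge\cdots\wedge dw_m$ over $w$. It is obtained from $w$ by substituting $1$ for $e_1$ and $z$ for $e_2$, so it is an integer polynomial of degree at most $m$.

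For $w\in L^{\otimes10}$ and $\tau\in\bH$, define
\begin{equation*}
I(\tau,w)=\int_\tau^{i\infty}\Delta(z)P_w(z)\,dz.
\end{equation*}
The group $\SL_2(\bZ)$ acts on pairs $(z,w)$, through the isomorphisms $E_z\cong E_{\gamma z}$, and preserves the integrand. Thus
\begin{equation}\label{eichler_invariance}
I(\gamma\tau,\gamma w)\equiv I(\tau,w)\pmod{\Lambda_0}\qquad\text{for all }\gamma\in\SL_2(\bZ).
\end{equation}

\begin{lem}\label{aj_formula}
The group $\Lambda=\Lambda_0+\Lambda_W$ is a lattice in $\bC$. Suppose that $y$ is an integral cycle of codimension $6$ on $W$, supported on the fiber $E_\tau^{10}$, whose class in $H_{10}(E_\tau^{10},\bZ)$ has the form
\begin{equation*}
w=\sum_j(\gamma_jw_j-w_j),\qquad\gamma_j\in\Gamma(3),\quad w_j\in L^{\otimes10}.
\end{equation*}
Then, $y$ is homologically trivial, and $\AJ(y)\equiv\pm I(\tau,w)\pmod\Lambda$.
\end{lem}

\begin{proof}
Transport the class $\gamma_jw_j$ along a path in $\bH$ from $\gamma_j\tau$ to $\tau$. This gives an 11-chain $\beta_j$ in $\cE^{10}$, whose boundary lies in $E_\tau^{10}$ and has class $\gamma_jw_j-w_j$. Up to a fixed orientation sign, \eqref{eichler_invariance} gives
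\begin{equation*}
\int_{\beta_j}\omega=I(\gamma_j\tau,\gamma_jw_j)-I(\tau,\gamma_jw_j)\equiv I(\tau,w_j-\gamma_jw_j)\pmod{\Lambda_0}.
\end{equation*}
The cycles $y$ and $\sum\partial\beta_j$ differ by the boundary of a chain in $E_\tau^{10}$. The integral of $\omega$ over such a chain is zero, because $\omega$ is divisible by $dz$. This proves the second statement.

When $w=0$, the same construction gives 11-cycles on $W$ whose periods lie in $\Lambda_0\cap\Lambda_W$. These are the pairings of $H_1(\Gamma(3),L^{\otimes10})$ with the Eichler-Shimura class of $\Delta$. They span $\bC$ over $\bR$, since that class and its conjugate are linearly independent. Hence the discrete groups $\Lambda_0$ and $\Lambda_W$ are commensurable, and their sum is a lattice.
\end{proof}

\section{Heegner cycles on $\barM_{1,11}$}\label{genus1}

In this section, we prove Theorem \ref{genus1_thm}.

\subsection{The cycles}

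Let $q$ be an odd prime. Consider a fiber $E$ of $\cE\to Y$ with endomorphism ring $\bZ[qi]$, and an endomorphism $\phi$ with $\phi^2=-q^2$. Writing $\gr$ for the graph, define the 5-dimensional cycle
\begin{equation*}
T(E,\phi)=\bigl(\gr(\phi)-\gr(-\phi)\bigr)^{\times5}
\end{equation*}
on $(E\times E)^5\subset W$. By the theory of complex multiplication \cite[Chapters 5--6]{shimura}, it is defined over $K^{\mathrm{ab}}$.

The component of the class of $\gr(\phi)$ in $L\otimes L$ is
\begin{equation*}
v=e_1\otimes\phi(e_2)-e_2\otimes\phi(e_1).
\end{equation*}
The other two K\"unneth components do not change when $\phi$ is replaced by $-\phi$. Hence $T(E,\phi)$ has class $\pm32v^{\otimes5}\in L^{\otimes10}$.

\begin{lem}\label{m0}
There is an integer $m_0\ge1$, independent of $q$, $E$ and $\phi$, such that $m_0T(E,\phi)$ satisfies the hypothesis of Lemma \ref{aj_formula}.
\end{lem}

\begin{proof}
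As $\phi$ has trace zero and non-zero determinant, $v$ is a non-degenerate symmetric tensor. Some element of $\SL_2(\bC)$ therefore sends $v$ to $-v$, and $v^{\otimes5}$ maps to zero in the $\SL_2(\bC)$-coinvariants of $L^{\otimes10}\otimes\bC$. Because $\Gamma(3)$ is Zariski dense in $\SL_2$, the image of $v^{\otimes5}$ in the $\Gamma(3)$-coinvariants of $L^{\otimes10}$ is torsion. Take $m_0$ to be the order of the torsion subgroup of these coinvariants.
\end{proof}

We will compare the two points
\begin{equation*}
\tau_q=qi,\qquad\tau'_q=\frac{-1+qi}{2}.
\end{equation*}
They are roots of $Q_q(z)=z^2+q^2$ and $Q'_q(z)=2z^2+2z+\frac{q^2+1}{2}$, respectively. Both forms are primitive of discriminant $-4q^2$, so both elliptic curves have endomorphism ring $\bZ[qi]$. Computing the matrix of multiplication by $qi$, we find $P_v=-Q_q$ in the first case and $P_v=-Q'_q$ in the second. Put
\begin{equation*}
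I_q=\int_{\tau_q}^{i\infty}\Delta(z)Q_q(z)^5\,dz,\qquad I'_q=\int_{\tau'_q}^{i\infty}\Delta(z)Q'_q(z)^5\,dz.
\end{equation*}
Lemmas \ref{aj_formula} and \ref{m0} give
\begin{equation}\label{aj_heegner}
\AJ(m_0T(E,\phi))\equiv
\begin{cases}
\pm32m_0I_q&\text{if }E\cong E_{\tau_q}\\
\pm32m_0I'_q&\text{if }E\cong E_{\tau'_q}
\end{cases}
\pmod\Lambda.
\end{equation}
By \eqref{eichler_invariance}, this holds for any choice of level structure on $E$.

\begin{lem}\label{estimate}
There is a constant $C>0$ such that, as $q\to\infty$,
\begin{equation*}
|I_q|\sim Cq^5e^{-2\pi q},\qquad|I'_q|\sim Cq^5e^{-\pi q}.
\end{equation*}
In particular, the numbers $\pm I'_q\pm I_q$ tend to zero, and are non-zero for large $q$.
\end{lem}

\begin{proof}
Let $(\tau,a)$ be $(\tau_q,1)$ or $(\tau'_q,2)$, and let $s=q/a$ be the imaginary part of $\tau$. At $z=\tau+it$, the corresponding quadratic form takes the value $-at(t+2s)$. Moreover, $\Delta(z)=\pm e^{-2\pi(s+t)}(1+o(1))$, uniformly for $t\ge0$ and with constant sign. The absolute value of the integral is therefore asymptotic to
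\begin{equation*}
a^5e^{-2\pi s}\int_0^\infty t^5(t+2s)^5e^{-2\pi t}\,dt\sim\frac{32\cdot5!}{(2\pi)^6}\,q^5e^{-2\pi s}.\qedhere
\end{equation*}
\end{proof}

\subsection{Linear independence}

For each odd prime $q$, choose a fiber of $\cE$ isomorphic to $E_{\tau_q}$, and let $T_q$ be $m_0$ times the cycle attached to it and to $\phi=qi$. Define
\begin{equation*}
z_q=e\,\Gamma_{0*}T_q\in A^6(\barM_{1,11}).
\end{equation*}
This class is antisymmetric, homologically trivial, and defined over $\barQ$.

\begin{proof}[Proof of Theorem \ref{genus1_thm}]
Suppose that the $z_q$ span a finite-dimensional subspace of $\Griff^6(\barM_{1,11})$. Applying $\Gamma_0^t$, we see that the $\Theta_{*}T_q$ span a finite-dimensional subspace of $\Griff^6(W)$. It is spanned by finitely many of them, which are defined over a single number field $k\supset KF$. Hence the class of every $\Theta_{*}T_q$ in $\Griff^6(W)$ is fixed by $\Gal(\barQ/k)$.

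Let $q$ be an odd prime which is unramified in $k$, and let $H_q=K(j(\tau_q))$ be the ring class field of $\bZ[qi]$. The extension $H_q/K$ is abelian and unramified away from $q$. Thus, $H_q\cap k$ is an everywhere unramified abelian extension of $K$, and so equals $K$. The group $\Gal(H_q/K)$ acts transitively on the $j$-invariants of discriminant $-4q^2$. It follows that there exists $\sigma\in\Gal(\barQ/k)$ with $\sigma j(\tau_q)=j(\tau'_q)$.

The cycle $\sigma T_q$ has the form $m_0T(E,\phi)$, with $E\cong E_{\tau'_q}$. Consider
\begin{equation*}
y=\Theta_{*}(\sigma T_q-T_q).
\end{equation*}
It is a homologically trivial integral cycle, defined over $K^{\mathrm{ab}}$, and its class in $\Griff^6(W)$ is zero. Proposition \ref{bounded_torsion}, together with \eqref{theta_aj} and \eqref{aj_heegner}, gives
\begin{equation*}
32Mdm_0(\pm I'_q\pm I_q)\in\Lambda.
\end{equation*}
The integers $M,d,m_0$ and the lattice $\Lambda$ do not depend on $q$. For large $q$, this contradicts Lemma \ref{estimate}.
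\end{proof}

\section{The Griffiths group of $\barM_{g,n}$}\label{higher}

\subsection{Self-intersection of a star}

Call a stable graph $A$ a \emph{star} if it has a vertex of genus 1 and valence 11, the \emph{center}, such that every edge joins the center to some other vertex. Legs count towards the valence. We label the half-edges at the center by $1,\ldots,11$, and write
\begin{equation*}
\barM_A=\barM_{1,11}\times N,
\end{equation*}
where $N$ is the product of the spaces attached to the outer vertices. Let $r$ be the number of edges of $A$, and let $\Psi\in A^r(N)$ be the product of the cotangent classes at the outer halves of the edges.

We assume that every automorphism $\varphi$ of $A$ fixes the center, as will be the case in our examples. Then, $\varphi$ permutes the 11 half-edges at the center, and we denote the sign of this permutation by $\sgn(\varphi)$.

Let $a,b\in A^{*}(N)$ be homogeneous polynomials in $\psi$ and $\lambda$ classes with $\deg a+\deg b+r=\dim N$. Put $c=6+r+\deg a$, and define
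\begin{align*}
\Phi&:A^6(\barM_{1,11})\to A^c(\barM_{g,n}),&\Phi(z)&=\xi_{A*}(z\times a),\\
\Phi'&:A^c(\barM_{g,n})\to A^6(\barM_{1,11}),&\Phi'(y)&=e\pr_{1*}\bigl(\xi_A^{*}y\cdot(1\times b)\bigr).
\end{align*}
These maps are induced by correspondences defined over $\bQ$. In particular, they preserve homological and algebraic triviality.

\begin{prop}\label{retraction}
Suppose that $\varphi^{*}a=\sgn(\varphi)a$ for all $\varphi\in\Aut(A)$. Then, for every antisymmetric and homologically trivial $z\in A^6(\barM_{1,11})$, we have
\begin{equation*}
\Phi'\Phi(z)=(-1)^r|\Aut(A)|\left(\int_Nab\Psi\right)z.
\end{equation*}
If the integral is non-zero, then $\Griff^c(\barM_{g,n})$ contains infinitely many linearly independent classes of cycles defined over $\barQ$.
\end{prop}

\begin{proof}
We expand $\xi_A^{*}\xi_{A*}(z\times a)$ using \eqref{gp_formula}. Given a generic triple $(G,f_1,f_2)$, let $G_i$ be the subgraph of $G$ which $f_i$ contracts to the center. There are four cases.

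\emph{Case 1: $G_1$ has an edge.} Then, $f_1^{*}(z\times a)=0$ by Lemma \ref{sign_lemma}(b).

\emph{Case 2: $G_2$ has an edge.} After applying $\pr_{1*}$, the term is a class of codimension 6 supported on the boundary of $\barM_{1,11}$. It is killed by $e$, by Lemma \ref{sign_lemma}(a).

\emph{Case 3: $G_1$ and $G_2$ are distinct vertices.} The pullbacks of $a$ and $b$ to $\barM_G$, and the excess class, are sums of exterior products of classes on the factors of $\barM_G$. The map $\pr_1\circ f_2$ is the projection onto the factor attached to $G_2$. Pushing forward therefore involves integrating a multiple of $z$ over the factor attached to $G_1$. As $z$ is homologically trivial, the result is zero.

\emph{Case 4: $G_1$ and $G_2$ are the same vertex.} For each $i$, the edges not contracted by $f_i$ are exactly those incident to this vertex. By genericity, $G$ has no other edges, so $f_1$ and $f_2$ are isomorphisms. Such triples are thus indexed by $\varphi\in\Aut(A)$, and we have
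\begin{equation*}
\varphi^{*}(z\times a)=\sgn(\varphi)^2\,z\times a=z\times a.
\end{equation*}
The excess class has degree $r$. A monomial in it which involves a cotangent class at the center leaves a class of degree less than $\dim N$ on $N$, and pushes forward to zero. The only other monomial is $(-1)^r\Psi$.

Summing over $\varphi$ gives the formula. The last statement follows from Theorem \ref{genus1_thm}.
\end{proof}

\subsection{The choice of star}

\begin{proof}[Proof of Theorem \ref{main_thm}]
If $\pi:\barM_{g,n+1}\to\barM_{g,n}$ is the forgetful map, then
\begin{equation*}
\pi_{*}(\psi_{n+1}\cdot\pi^{*}y)=(2g-2+n)y.
\end{equation*}
Hence $\pi^{*}$ is injective on Griffiths groups. We may therefore assume that $n$ is the least non-negative integer with $2g+3n\ge34$.

Write $g=1+3m+h$. For $g\le16$, we take $h\in\{0,1,2\}$, and for $g\ge17$, we take $m=5$ and $h=g-16$. In all cases, $0\le m\le 5$ and
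\begin{equation*}
n=\begin{cases}11-2m&\text{if }h=0,\\10-2m&\text{if }h>0.\end{cases}
\end{equation*}
Let $A$ be the star in which the following are attached to the center:
\begin{itemize}
\item the $n$ legs,
\item $m$ vertices of genus 2, each joined to the center by two edges, and
\item if $h>0$, one vertex of genus $h$, joined to the center by one edge.
\end{itemize}
The center has valence 11, and the genus of $A$ is $1+2m+h+m=g$.

On each factor $\barM_{2,2}$ of $N$, take $\psi_1-\psi_2$ as the factor of $a$, and $\psi_1^2-\psi_2^2$ as the factor of $b$. On $\barM_{h,1}$, take $1$ and $\psi_1^{3h-3}$, respectively.

The group $\Aut(A)$ is generated by two kinds of elements. Exchanging the two edges at a vertex of genus 2 is an odd permutation at the center, and changes the sign of $a$. Exchanging two such vertices is an even permutation, and fixes $a$. The hypothesis of Proposition \ref{retraction} is thus satisfied. By \eqref{tail_integrals} and \eqref{bridge_integral}, we have
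\begin{equation*}
\int_Nab\Psi=\left(-\frac{7}{1440}\right)^m\frac{1}{24^hh!}\neq0,
\end{equation*}
which completes the proof.
\end{proof}

For example, when $g\ge17$ and $n=0$, we have $r=11$ and $\deg a=5$. Hence $\Griff^{22}(\barM_g)$ is infinite-dimensional.

\section{Variants}\label{variants}

We now prove Theorem \ref{codim_thm}. Suppose that $g-1=h_1+\cdots+h_{11}$, where the $h_i$ are distinct positive integers. Let $A$ be the star with 11 outer vertices of genus $h_1,\ldots,h_{11}$, each joined to the center by one edge. It has no non-trivial automorphisms, and $r=11$. We write $\psi_{(i)}$ for the cotangent class on the factor $\barM_{h_i,1}$ of $N$.

\subsection{Prescribing the codimension}

\begin{proof}[Proof of Theorem \ref{codim_thm}(a)]
For $g\ge67$, we may take the $h_i$ to be $1,2,\ldots,10,g-56$. Given integers $0\le j_i\le3h_i-3$, put
\begin{equation*}
a=\prod_i\psi_{(i)}^{j_i},\qquad b=\prod_i\psi_{(i)}^{3h_i-3-j_i}.
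\end{equation*}
By \eqref{tail_integrals}, Proposition \ref{retraction} applies in codimension $c=17+\sum j_i$. The sum $\sum j_i$ takes every value from $0$ to $3(g-1)-33$, so $c$ takes every value from $17$ to $3g-19$.
\end{proof}

\subsection{Curves of compact type}

\begin{proof}[Proof of Theorem \ref{codim_thm}(b)]
For $g\ge78$, we may take the $h_i$ to be $2,3,\ldots,11,g-66$. Given integers $0\le j_i\le2h_i-3$, put
\begin{equation*}
a=\prod_i\psi_{(i)}^{j_i},\qquad b=\prod_i\lambda_{h_i}\psi_{(i)}^{2h_i-3-j_i}.
\end{equation*}
Again $\int_Nab\Psi\neq0$ by \eqref{tail_integrals}, and $c=17+\sum j_i$ takes every value from $17$ to $2g-18$.

We claim that $\Phi'$ kills every class $y$ supported on the divisor $\Delta_0=\barM_g-\cM_g^{\mathrm{ct}}$. The class $\xi_A^{*}y$ is supported on $\xi_A^{-1}(\Delta_0)$. It is therefore a sum of classes, each supported on the locus where one given factor of $\barM_A$ parametrizes a curve with a non-separating node. If this factor is $\barM_{h_i,1}$, then the term is killed by $\lambda_{h_i}$, because the Hodge bundle has a trivial quotient after pullback to $\barM_{h_i-1,3}$. If it is $\barM_{1,11}$, then the term is killed by $e$, by Lemma \ref{sign_lemma}(a). This proves the claim.

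A class on $\barM_g$ whose restriction to $\cM_g^{\mathrm{ct}}$ is algebraically trivial is the sum of an algebraically trivial class and a class supported on $\Delta_0$. Now, let $z$ be a linear combination of the $z_q$, and suppose that $\Phi(z)$ becomes algebraically trivial on $\cM_g^{\mathrm{ct}}$. By the claim, $\Phi'\Phi(z)$ is algebraically trivial, and by Proposition \ref{retraction}, so is $z$. The restrictions of the $\Phi(z_q)$ therefore span an infinite-dimensional subspace of $\Griff^c(\cM_g^{\mathrm{ct}})$.
\end{proof}

\end{document}
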